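\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\title{Integers with $k$ prime factors:\\ an asymptotic formula up to the maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $\pi_k(x)$ of integers $n\le x$ with exactly $k$ distinct prime factors is positive if and only if $x\ge N_k$, where $N_k$ is the product of the first $k$ primes. The asymptotic formulae for $\pi_k(x)$ due to Sathe and Selberg, Hensley, Hildebrand and Tenenbaum, and Kerner are all confined to the range $x\ge e^{\varepsilon k}N_k$. We prove unconditionally that the saddle point formula holds for $x\ge(1+k^{-\delta})N_k$, with any fixed $\delta<1/8$, provided that $k/\log\log x\to\infty$. Together with the Sathe--Selberg theorem, this gives an asymptotic formula for every possible value of $k$, except for the largest one when $x$ lies immediately above a primorial. For almost all $k$, every $\delta<1$ is admissible, and here the exponent $1$ is best possible.
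\end{abstract}

\noindent{\it Key words:} number of prime factors, saddle point, local limit theorem.

\noindent{\it MSC:} Primary 11N25; Secondary 11N37, 60F05.

\section{Summary}

In this paper we treat the classical problem of finding an asymptotic formula for
$$
\pi_k(x)=\#\{n\le x:\ \omega(n)=k\},
$$
uniformly in $k$, where $\omega(n)$ is the number of distinct prime factors of $n$. The case left open by earlier work is that of $k$ close to the maximum of $\omega$ on $[1,x]$. There the count is governed by the primes in a short interval around the $k$th prime $p_k$. For the largest $k$ this interval has length about $\sqrt{p_k}$, and such intervals are not known to contain primes. We get around this obstacle by a dichotomy. If the relevant interval is long, known theorems supply enough primes. If it is short, the saddle point equations themselves force it to contain so many primes that, being distinct integers, they cannot cluster tightly enough to spoil a local limit theorem.

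Section~2 recalls the earlier results and introduces the saddle point. The main theorem is stated in Section~3, along with an explicit evaluation of its parameters near the maximal order. The proof occupies Sections~4, 5 and~6, which contain in turn a probabilistic representation of $\pi_k(x)$, estimates for the associated characteristic function, and a two-dimensional local limit theorem. Section~7 discusses the role of primes in short intervals and what remains open.

Throughout, $p$ denotes a prime, $\pi(z)$ is the number of primes up to $z$, $\log_2x=\log\log x$, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. We put
$$
N_k=p_1p_2\cdots p_k,\qquad K(x)=\max\{k:\ N_k\le x\},\qquad \lambda=\log(x/N_k).
$$
Thus $\pi_k(x)=0$ for $k>K(x)$.

\section{The Sathe--Selberg theorem and its extensions}

The asymptotics of $\pi_k(x)$ for fixed $k$ were found by Landau, and a uniform upper bound by Hardy and Ramanujan \cite{HR}. The following theorem of Sathe and Selberg \cite{Se} is presented in \cite[Chapter II.6]{Te}.

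\begin{theorem}[Sathe--Selberg]\label{SS}
For each fixed $A>0$, uniformly for $1\le k\le A\log_2x$,
$$
\pi_k(x)=\frac{x}{\log x}\,\frac{(\log_2x)^{k-1}}{(k-1)!}
\left\{\Lambda\Big(\frac{k-1}{\log_2x}\Big)+O\Big(\frac{k}{(\log_2x)^2}\Big)\right\},
$$
where
$$
\Lambda(z)=\frac1{\Gamma(z+1)}\prod_p\Big(1+\frac z{p-1}\Big)\Big(1-\frac1p\Big)^z .
$$
\end{theorem}

We add some comments on what is known for larger $k$.

\begin{itemize}
\item Hensley \cite{He} obtained an asymptotic formula for $k$ up to nearly $(\log_2x)^2$. Pomerance \cite{Po} gave less precise estimates in a much wider range.

\item Hildebrand and Tenenbaum \cite{HT} applied the saddle point method in two variables to
\begin{equation}\label{Fdef}
F(z,a)=\sum_{n\ge1}\frac{z^{\omega(n)}}{n^a}=\prod_p\Big(1+\frac{z}{p^a-1}\Big),\qquad z>0,\ a>1,
\end{equation}
and obtained an asymptotic formula for $k\le\log x/(\log_2x)^2$.

\item The widest range known to us is that of Kerner \cite{Ke}, which we quote from the recent account in \cite{poly}. For fixed $\varepsilon>0$ it is
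\begin{equation}\label{kerner}
k\le\Big(1+\frac{1-\varepsilon}{\log_2x}\Big)\frac{\log x}{\log_2x}.
\end{equation}
By the prime number theorem,
$$
K(x)=\Big(1+\frac{1+o(1)}{\log_2x}\Big)\frac{\log x}{\log_2x}.
$$
So \eqref{kerner} omits the largest $(\varepsilon+o(1))\log x/(\log_2x)^2$ values of $k$, and it implies $\lambda\ge(\varepsilon+o(1))k$.

\item The extreme case $k=K(x)$ was studied by Erd\H os and Nicolas \cite{EN}. They call $n$ {\em $\omega$-largely composite} if $\omega(n)=K(n)$, and they prove that the number $\mathcal N(X)$ of such $n\le X$ satisfies $\log\mathcal N(X)\asymp\sqrt{\log X}$.
\end{itemize}

We shall use the saddle point of \cite{HT}. It exists for all $x>N_k$.

\begin{lemma}\label{saddle}
Let $k\ge1$ and $x>N_k$. The function $x^az^{-k}F(z,a)$ attains its minimum over $z>0$, $a>1$ at a unique point $(\rho,\alpha)$.
\end{lemma}

\begin{proof}
For $(t,a)\in\RR^2$ put
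$$
\Psi(t,a)=\log\sum_{n\ge1}\exp\big(t(\omega(n)-k)-a(\log n-\log x)\big).
$$
This function is lower semicontinuous and equals $+\infty$ for $a\le1$. For $a>1$ it is smooth and strictly convex, and it is the logarithm of the function in the lemma at $z=e^t$.

The set of points $(\omega(n),\log n)$ contains points directly below and directly above $(k,\log x)$, given by $n=N_k$ and by $n=2^mN_k$ with $m$ large. It also contains points with first coordinates $k-1$ and $k+1$. So $(k,\log x)$ is interior to the convex hull of this set. Keeping only the largest term of the sum, we see that $\Psi(t,a)\to\infty$ as $|t|+|a|\to\infty$. Hence the minimum is attained, and it is unique by strict convexity.
\end{proof}

We write
$$
y=\rho^{1/\alpha},
$$
and we let $\Delta$ be the determinant of the Hessian matrix of $(t,a)\mapsto\log F(e^t,a)$ at $(\log\rho,\alpha)$.

\section{Statement of the main result}

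Let $\cK$ be the set of integers $k\ge2$ such that
\begin{equation}\label{Kdef}
p_{k+m}-p_{k-m}\le m(\log k)^3\qquad\text{for all integers }1\le m\le k/2 .
\end{equation}
This set has natural density $1$, by Lemma~\ref{dens} below.

\begin{theorem}\label{main}
Fix $\delta$ and $c$, and assume one of the following:
\begin{itemize}
\item[(i)] $0\le\delta<\frac18$ and $0<c<\frac3{16}-\frac32\delta$;
\item[(ii)] $0\le\delta<1$, $0<c<\frac14(1-\delta)$, and $k$ is restricted to $\cK$.
\end{itemize}
Then there is a constant $A=A(\delta,c)$ such that, uniformly for
\begin{equation}\label{range}
x\ge16,\qquad k\ge A\log_2x,\qquad x\ge(1+k^{-\delta})N_k,
\end{equation}
we have
\begin{equation}\label{formula}
\pi_k(x)=\frac{x^\alpha\rho^{-k}F(\rho,\alpha)}{2\pi\alpha\sqrt\Delta}\,\{1+O(\cR)\},
\qquad \cR=\Big(\frac{\log_2x}{k}\Big)^{1/2}+k^{-c}.
\end{equation}
Moreover, for bounded integers $j$ and bounded real $v$,
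\begin{equation}\label{local}
\pi_{k+j}\big(xy^je^{v/\alpha}\big)=e^v\,\pi_k(x)\,\{1+O(\cR)\}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} Theorem~\ref{SS} applies when $k/\log_2x$ is bounded, while $\cR\to0$ when $k/\log_2x\to\infty$. If $k<K(x)$, then $x\ge N_{k+1}>2N_k$, so the last condition in \eqref{range} holds automatically. The two theorems therefore give an asymptotic formula for $\pi_k(x)$, as $x\to\infty$, for all $1\le k<K(x)$. They cover $k=K(x)$ as well, unless $N_k\le x<(1+k^{-\delta})N_k$. These exceptional $x$ form a set of logarithmic density zero.

\medskip
\noindent{\bf Example 1.} The number of $\omega$-largely composite integers in $[N_k,N_{k+1})$ is $\pi_k(N_{k+1})$. Formula \eqref{formula} gives this number for every large $k$, with relative error $O(k^{-3/16+\varepsilon})$.

\medskip
\noindent{\bf Example 2.} Let $\delta>1$ and $x=(1+k^{-\delta})N_k$. For large $k$ we have $x<N_k\min(2,p_{k+1}/p_k)$, so that $\pi_k(x)=1$. Then \eqref{local} with $j=0$, $v=-1$ is impossible. Thus Theorem~\ref{main} does not extend to any $\delta>1$, on any infinite set of values of $k$.

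\medskip
In most of the range beyond \eqref{kerner}, the quantities in Theorem~\ref{main} have simple asymptotics.

\begin{theorem}\label{explicit}
Fix $\varepsilon>0$, and let $k\to\infty$ with $k^{1/6+\varepsilon}\le\lambda=o(k)$. Then
$$
y\sim k\log k,\qquad \alpha\sim\pi\sqrt{\frac{k}{6\lambda}},\qquad
\pi_k(x)\sim\frac{x^\alpha\rho^{-k}F(\rho,\alpha)}{2\pi\sqrt{2k\lambda}},\qquad
\log\pi_k(x)\sim\pi\sqrt{\frac{2k\lambda}{3}} .
$$
\end{theorem}

Besides the estimates of Chebyshev and Mertens and the prime number theorem, we use three facts about primes. The first is the Brun--Titchmarsh inequality $\pi(z+\ell)-\pi(z)\le2\ell/\log\ell$ for $z>0$, $\ell>1$ (see \cite{MV}). The second is the bound
\begin{equation}\label{BHP}
\pi(z+z^\gamma)-\pi(z)\gg\frac{z^\gamma}{\log z}\qquad(z\text{ large}),
\end{equation}
proved for $\gamma=21/40$ by Baker, Harman and Pintz \cite[p.~562]{BHP}. The third, needed only for Theorem~\ref{explicit}, is Huxley's theorem \cite{Hu} that $\pi(z+\ell)-\pi(z)\sim\ell/\log z$, uniformly for $z^{7/12+\varepsilon}\le\ell\le z$.

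\section{A probabilistic representation for integers with $k$ prime factors}

We express $\pi_k(x)$ through local probabilities for a sum of independent random variables, the free parameters being fixed by the means. This is Khintchine's method \cite{Kh}. As in Granovsky, Stark and Erlihson \cite{GSE}, the local limit theorem will be reduced to a lower bound for a weighted trigonometric sum which controls the characteristic function. Conditions of this kind go back to Roth and Szekeres \cite{RS}.

Write $F=F(\rho,\alpha)$, and let $\bn$ be a random positive integer with
$$
\PP(\bn=n)=\rho^{\omega(n)}n^{-\alpha}/F .
$$
The equations $\nabla\Psi=0$ at the saddle point say that $\E\,\omega(\bn)=k$ and $\E\log\bn=\log x$. Put
$$
\omega=\omega(\bn),\qquad S=\alpha\log\bn-\omega\log\rho,\qquad s=\E S=\alpha\log x-k\log\rho .
$$
Since $\Delta$ is the determinant of the covariance matrix of $(\omega,\log\bn)$, the quadratic form
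$$
Q(\theta,\tau)=\Var(\theta\omega+\tau S)
$$
has determinant $B^2$, where $B=\alpha\sqrt\Delta$.

The probability of each value of $\bn$ is $e^{-S}/F$. On the event $\omega=k+j$, the inequality $\bn\le xy^je^{v/\alpha}$ is equivalent to $S\le s+v$. This gives the representation
\begin{align}
\pi_{k+j}\big(xy^je^{v/\alpha}\big)&=F\,\E\big[e^S;\ \omega=k+j,\ S\le s+v\big]\notag\\
&=Fe^{s+v}\int_0^\infty e^{-w}\,\PP\big(\omega=k+j,\ v-w\le S-s\le v\big)\,dw.\label{rep}
\end{align}

By \eqref{Fdef}, the exponents $\nu_p$ in $\bn=\prod_pp^{\nu_p}$ are independent. Define
$$
u_p=\alpha\log(p/y),\qquad \omega_p=\one_{\{\nu_p\ge1\}},\qquad
S_p=\omega_p\big(u_p+(\nu_p-1)\alpha\log p\big),
$$
so that $\omega=\sum_p\omega_p$ and $S=\sum_pS_p$. The least value of $S_p$ is $\min(u_p,0)$. It is taken at $\nu_p=\nu_p^0$, where $\nu_p^0=1$ for $p\le y$ and $\nu_p^0=0$ for $p>y$. Put
$$
R_p=S_p-\min(u_p,0)\ge0,
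$$
and let $R_p(\nu)$ be the value of $R_p$ when $\nu_p=\nu$. Then
\begin{equation}\label{Rvalues}
R_p(\nu_p^0)=0,\qquad R_p(1-\nu_p^0)=|u_p|,\qquad
R_p(\nu)=\max(u_p,0)+(\nu-1)\alpha\log p\quad(\nu\ge1).
\end{equation}
We have $\PP(\nu_p=\nu)=e^{-R_p(\nu)}/Z_p$, where
\begin{equation}\label{Zp}
Z_p=1+e^{-|u_p|}+\frac{e^{-\max(u_p,0)}}{p^\alpha-1}\in[1,3].
\end{equation}
In particular, $f_p:=\E\,\omega_p=\rho/(\rho+p^\alpha-1)$ satisfies
\begin{equation}\label{fp}
\tfrac13\min\big(1,(y/p)^\alpha\big)\le f_p\le2\min\big(1,(y/p)^\alpha\big),\qquad \sum_pf_p=k .
\end{equation}

Next, $s=\alpha\lambda+\sum_{p\le p_k}u_p$. Among all sums of the $u_p$ over finite sets of primes, the sum over $p\le y$ is the least. Therefore
\begin{equation}\label{energy}
\sum_p\E R_p=s-\sum_{p\le y}u_p=\alpha\lambda+\sum_{p\le p_k}u_p-\sum_{p\le y}u_p\ \ge\ \alpha\lambda .
\end{equation}
This inequality will take the place of information on primes in very short intervals.

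Finally, for real $\theta,\tau$ let $Y_p=\theta\omega_p+\tau S_p$, and define
\begin{gather*}
\phi(\theta,\tau)=\E\,e\big(\theta(\omega-k)+\tau(S-s)\big),\qquad
M(\theta,\tau)=\sum_p\E|Y_p-\E Y_p|^3,\\
G(\theta,\tau)=\sum_pe^{-|u_p|}\,\|\theta+\tau u_p\|^2 .
\end{gather*}

\section{Preliminary estimates}

The sum $G$ controls both the characteristic function and the variance.

\begin{lemma}\label{Gbound}
For all real $\theta,\tau$ we have $|\phi|\le e^{-G/2}$ and $Q\ge G/9$.
\end{lemma}

\begin{proof}
Let $Y_p'$ be an independent copy of $Y_p$. By \eqref{Rvalues} and \eqref{Zp}, the two underlying exponents are $0$ and $1$, in some order, with probability at least $\frac29e^{-|u_p|}$. On this event $|Y_p-Y_p'|=|\theta+\tau u_p|$. Since $|\sin\pi t|\ge2\|t\|$,
$$
|\E\,e(Y_p)|^2=1-2\,\E\sin^2\pi(Y_p-Y_p')\le1-\tfrac{16}9e^{-|u_p|}\|\theta+\tau u_p\|^2 .
$$
Similarly $\Var Y_p=\frac12\E(Y_p-Y_p')^2\ge\frac19e^{-|u_p|}\|\theta+\tau u_p\|^2$. It remains to take the product and the sum over $p$.
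\end{proof}

Lower bounds for $G$ will come from the following counting argument.

\begin{lemma}\label{count}
Let $\mu$ be a positive measure on $[-W,W]$ of total mass $V>0$. Suppose that $\mu(I)\le a+b|I|$ for every interval $I$, where $a,b>0$. If $|\theta|\le\frac12$ and $8a(1+W|\tau|)\le V$, then, with an absolute implied constant,
$$
\int\|\theta+\tau u\|^2\,d\mu(u)\gg\frac{V^3}{b^2W^2}\,\min(1,\theta^2+W^2\tau^2).
$$
\end{lemma}

\begin{proof}
Put $\kappa=V/(bW)$ and $t=W|\tau|$. From $V\le a+2bW$ and $a\le V/8$ we get $\kappa<4$. If $t\le|\theta|/2$, then $\|\theta+\tau u\|\ge|\theta|/2$ on $[-W,W]$, and the assertion follows.

Suppose that $t>|\theta|/2$, and put $\epsilon=\kappa t/(16(1+t))<\frac14$. The set of $u\in[-W,W]$ with $\|\theta+\tau u\|<\epsilon$ is covered by at most $2(1+t)$ intervals of length $2\epsilon W/t$. So its mass is at most
$$
2(1+t)\Big(a+\frac{2b\epsilon W}{t}\Big)\le\frac V4+\frac V4 .
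$$
The integral is therefore at least $V\epsilon^2/2\gg\kappa^2V\min(1,t^2)$. This suffices, since $\theta^2<4t^2$.
\end{proof}

\begin{lemma}\label{dens}
The number of $k\in(X,2X]$ which do not belong to $\cK$ is $O(X/\log X)$.
\end{lemma}

\begin{proof}
We may suppose that $X$ is a large integer. If \eqref{Kdef} fails, then on rounding $m$ up to a power of $2$ we find $m'=2^i<k$ with $p_{k+m'}-p_{k-m'}>\frac12m'(\log X)^3$. For each $m'<2X$, telescoping gives
$$
\sum_{m'<k\le2X}(p_{k+m'}-p_{k-m'})\le2m'p_{4X}\ll m'X\log X .
$$
So each of the $O(\log X)$ values of $m'$ accounts for $O(X/(\log X)^2)$ values of $k$.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{main}, with $A$ sufficiently large. Implied constants may depend on $\delta$ and $c$, but not on $A$. We set $\gamma=21/40$ under hypothesis (i), and $\gamma=(1-\delta)/2$ under hypothesis (ii). In both cases
\begin{equation}\label{exponents}
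2c<\gamma,\qquad 2c<3-5\gamma-3\delta,\qquad 2c<1-\gamma-\delta ,
\end{equation}
the third inequality being a convex combination of the first two. The next lemma contains all the arithmetic of the proof.

\begin{lemma}\label{key}
There are real numbers $D\gg\min(k/\log_2x,\ k^{2c})$ and $W\ge1$, and an integer $J\ge1$, with the following properties.
\begin{itemize}
\item[(a)] For $|\theta|\le\frac12$ and $|\tau|\le\sqrt D$,
$$
G(\theta,\tau)\gg D\sum_{0\le i<J}\min\big(1,\theta^2+4^{-i}W^2\tau^2\big).
$$
\item[(b)] $Q(\theta,\tau)\gg D(J\theta^2+W^2\tau^2)$ for all real $\theta,\tau$.
\item[(c)] $M(\theta,\tau)\ll(|\theta|+W|\tau|)\,Q(\theta,\tau)$ for all real $\theta,\tau$.
\item[(d)] $W\le2^JD$, and $B\ll D^C\sqrt J\,W$ for a constant $C=C(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Note first that (b) follows from (a). Indeed, (a) and Lemma~\ref{Gbound} give (b) near the origin, and both sides of (b) are quadratic forms.

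We next show that $\rho$ and $y$ are large. Since $\sum_pf_p\log p\le\E\log\bn=\log x$, we have $\sum_{p>x}f_p\le1$. Also $f_p\le\rho/(p-1)$. Hence $k\le1+O(\rho\log_2x)$, that is,
\begin{equation}\label{rholarge}
\rho\gg k/\log_2x\ge A .
\end{equation}
If $\alpha\le2$, then $y\ge\sqrt\rho$. If $\alpha>2$, then \eqref{fp} gives $k\le2\int_0^\infty\min(1,y^2/z^2)\,dz=4y$. Thus $y$ is as large as we please when $A$ is large. Put $\eta=\alpha-1$. We distinguish two cases.

\medskip
\noindent{\bf Case I: $\eta\le1/\log y$.} Here $\alpha\le2$ and $y\le\rho\le ey$. Take
$$
D=y,\qquad W=1/\eta,\qquad W_i=2^{-i}W,
$$
and let $J\ge1$ be the least integer with $W_J<\log y$. Then $W\le2^JD$, and $D\gg k/\log_2x$ by \eqref{rholarge}.

For $0\le i<J$, let $\mu_i$ put mass $e^{-u_p}$ at $u_p$ for each prime with $W_i/2<u_p\le W_i$. For these primes $e^{-u_p}=(y/p)e^{-\eta u_p/\alpha}\asymp y/p$. They are the primes with
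$$
\log y+\frac{W_i}{2\alpha}<\log p\le\log y+\frac{W_i}{\alpha}.
$$
As $W_i\ge\log y$, the ratio of these two bounds lies in $[\frac65,2]$. By Mertens' theorem, $\mu_i$ has total mass $V_i\asymp y$.

A subinterval of $(W_i/2,W_i]$ of length at most $\ell=y^{-3/4}$ corresponds to primes in an interval $[P,P+2P\ell]$, where $P\ge y$ and $\log P\ge W_i/4$. Since $P\ell\ge P^{1/4}$, the Brun--Titchmarsh inequality shows that there are $O(P\ell/W_i)$ such primes. Each has mass at most $y/P$. It follows that
$$
\mu_i(I)\ll\frac{y^{1/4}}{W_i}+\frac{y}{W_i}\,|I|
$$
for every interval $I$. For $|\tau|\le\sqrt y$ we have $(y^{1/4}/W_i)(1+W_i|\tau|)\ll y^{3/4}$, which is small compared with $V_i$. So Lemma~\ref{count} applies to $\mu_i$ and gives the lower bound $\gg y\min(1,\theta^2+W_i^2\tau^2)$. Summing over $i$ proves (a), and hence (b).

Chebyshev's estimate gives $\sum_p(\log p)^mp^{-\alpha}\ll W^m$ for $m=1,2,3$. By \eqref{fp},
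$$
\sum_p\E\,\omega_p\ll y+y\sum_{y<p\le e^W}\frac1p+\frac yW\sum_p\frac{\log p}{p^\alpha}\ll yJ .
$$
Further, $|S_p|\le2\nu_p\log\max(p,y)$, and $\PP(\nu_p=\nu)\le2^{1-\nu}\min(1,\rho p^{-\alpha})$ for $\nu\ge1$. So for $m=2,3$,
$$
\sum_p\E|S_p|^m\ll y(\log y)^m+y\sum_p\frac{(\log p)^m}{p^\alpha}\ll yW^m .
$$
Therefore $M\ll y(J|\theta|^3+W^3|\tau|^3)$, which together with (b) proves (c). Finally $B^2\le\Var\omega\cdot\Var S\ll y^2JW^2$, which proves (d).

\medskip
\noindent{\bf Case II: $\eta>1/\log y$.} By \eqref{fp}, $\pi(y)/3\le k\le2y+2y/\eta$, so that
\begin{equation}\label{ky}
y/\log y\ll k\ll y\log y .
\end{equation}
Take
$$
D=k^{2c},\qquad W=(\log y)^3,\qquad J=1 .
$$

We first dispose of large values of $R_p$. Put $\beta=\eta/(2\alpha)$. Then $\beta\ge1/(4\log y)$ and $(1-\beta)\alpha=1+\eta/2$. By \eqref{Rvalues} and \eqref{Zp},
$$
\sum_p\E\big[e^{\beta R_p};\ \nu_p\ne\nu_p^0\big]
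\le\sum_p\sum_{\nu\ne\nu_p^0}e^{-(1-\beta)R_p(\nu)}
\le2\sum_p\min\big(1,(y/p)^{1+\eta/2}\big)\ll y\log y .
$$
Hence $\Var\omega+\Var S\ll y(\log y)^3$, and (d) follows from \eqref{ky}. Moreover, $t^3\ll\beta^{-3}e^{-\beta W/2}e^{\beta t}$ for $t>W$, and $\beta W\ge\frac14(\log y)^2$. So for large $y$,
\begin{equation}\label{tail}
\sum_p\E\big[R_p^3;\ R_p>W\big]\le1/y .
\end{equation}

Let $\mu$ put mass $e^{-|u_p|}$ at $u_p$ for each prime with $|u_p|\le W$. Let $V$ be its total mass, and put
$$
h=y/\alpha .
$$
The function $z\mapsto\exp(-\alpha|\log(z/y)|)$ is unimodal with maximum $1$. So its sum over the integers of an interval exceeds its integral over that interval by at most $2$. Substituting $u=\alpha\log(z/y)$, we obtain
\begin{equation}\label{spread}
\mu(I)\le2+h\int_Ie^{-|u|+u/\alpha}\,du\le2+h|I|
\end{equation}
for every interval $I$. We claim that
\begin{equation}\label{claim}
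V\ge D\qquad\text{and}\qquad\frac{V^3}{h^2W^2}\ge D .
\end{equation}

{\em Suppose first that $h\ge2y^\gamma$.} Every prime in $(y,y+h]$ has $0<u_p\le1$, so
\begin{equation}\label{Vprimes}
\pi(y+h)-\pi(y)\le3V .
\end{equation}
Under hypothesis (i), we apply \eqref{BHP} in $\lfloor h/(2y^\gamma)\rfloor$ disjoint subintervals of $(y,y+h]\subset(y,2y]$ and obtain $V\gg h/\log y$.

Under hypothesis (ii), we note that $\PP(\omega_p\ne\nu_p^0)\le2e^{-|u_p|}$, and that $\omega_p\ne\nu_p^0$ implies $R_p\ge|u_p|$. By \eqref{tail},
$$
|k-\pi(y)|\le\sum_p\PP(\omega_p\ne\nu_p^0)\le2V+1 .
$$
Let $m=\lceil5V\rceil+2$. If $m\le k/2$, the last bound and \eqref{Vprimes} give $p_{k-m}\le y$ and $p_{k+m}>y+h$, so $h\le m(\log k)^3$ by \eqref{Kdef}. If $m>k/2$, then $h\le y\ll m\log k$ by \eqref{ky}. In either case $m\gg h/W$, and $h/W$ is large.

Thus $V\gg h/W$ under both hypotheses. Consequently $V\gg y^\gamma/W$ and $V^3/(hW)^2\gg y^\gamma/W^5$. Now \eqref{claim} follows from \eqref{exponents} and \eqref{ky}.

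{\em Suppose next that $h<2y^\gamma$.} Then $\alpha>\frac12y^{1-\gamma}$, so $\alpha\log2>W$. By \eqref{Rvalues}, the event $0<R_p\le W$ can occur only if $\nu_p=1-\nu_p^0$ and $|u_p|\le W$. Its probability is then at most $e^{-|u_p|}$. Hence \eqref{energy} and \eqref{tail} give
$$
\alpha\lambda\le\sum_p\E R_p\le WV+1/y .
$$
By \eqref{range} we have $\lambda\ge\frac12k^{-\delta}$, so $\alpha\lambda\gg y^{1-\gamma}k^{-\delta}$, which is large by \eqref{exponents}. Therefore
$$
V\gg\frac{y\lambda}{hW}\gg\frac{y^{1-\gamma}k^{-\delta}}{W},\qquad
\frac{V^3}{h^2W^2}\gg\frac{y^3\lambda^3}{h^5W^5}\gg\frac{y^{3-5\gamma}k^{-3\delta}}{W^5}.
$$
Again \eqref{claim} follows from \eqref{exponents} and \eqref{ky}.

Since $16(1+W\sqrt D)\le D\le V$ for large $k$, the bound \eqref{spread} allows us to apply Lemma~\ref{count} with $a=2$ and $b=h$, for all $|\tau|\le\sqrt D$. By \eqref{claim}, this proves (a), and hence (b).

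It remains to prove (c). Put $r=|\theta|+W|\tau|$, and let $(Y_p',R_p')$ be an independent copy of $(Y_p,R_p)$. Then $|Y_p-Y_p'|\le|\theta|+|\tau|\max(R_p,R_p')$. This is at most $r$ if $\max(R_p,R_p')\le W$, and at most $r\max(R_p,R_p')$ otherwise. Hence
$$
\E|Y_p-\E Y_p|^3\le\E|Y_p-Y_p'|^3\le2r\Var Y_p+2r^3\,\E\big[R_p^3;\ R_p>W\big].
$$
Summing over $p$ and using \eqref{tail} and (b), we get $M\le2rQ+2r^3\ll rQ$.
\end{proof}

\section{The local limit theorem and completion of the proofs}

Let $g$ be the density of the centred Gaussian law on $\RR^2$ with the same covariance matrix as $(\omega,S)$, and let $D,W,J$ be as in Lemma~\ref{key}.

\begin{theorem}[Local limit theorem]\label{LLT}
Under the hypotheses of Theorem~\ref{main}, uniformly for all integers $j$ and all compact intervals $I$,
$$
\PP(\omega=k+j,\ S-s\in I)=\int_Ig(j,z)\,dz+O\Big(\frac{1+|I|}{B\sqrt D}\Big).
$$
\end{theorem}

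\begin{proof}
Put $T=\sqrt D$ and $\Omega=[-\frac12,\frac12]\times[-T,T]$. We first show that
\begin{equation}\label{L1}
\iint_{\RR^2}\big|\phi\,\one_\Omega-e^{-2\pi^2Q}\big|\,d\theta\,d\tau\ll\frac1{BT}.
\end{equation}
Let $\Omega_0\subset\Omega$ be the set where $|\theta|+W|\tau|\le c_0$. By Lemma~\ref{key}(c), we can choose the constant $c_0\in(0,\frac12]$ so that $M\le Q/(16\pi)$ on $\Omega_0$.

We use the following standard inequality \cite[Chapter V, Lemma 1]{Pe}. If $X_1,\dots,X_n$ are independent and centred, with $\sum\E X_i^2=q$ and $\sum\E|X_i|^3=m\le q/4$, then
$$
\big|\E\exp\big(\mathrm i(X_1+\dots+X_n)\big)-e^{-q/2}\big|\le16\,m\,e^{-q/3}.
$$
We apply it to the variables $2\pi(Y_p-\E Y_p)$ with $p\le P$, and let $P\to\infty$. By Lemma~\ref{key}(b) and (c), we find that on $\Omega_0$
$$
\big|\phi-e^{-2\pi^2Q}\big|\ll Me^{-Q}\ll T^{-1}Q^{3/2}e^{-Q}.
$$
Outside $\Omega_0$ we have $Q\gg D$, so $e^{-2\pi^2Q}\ll T^{-1}e^{-Q}$. Since $Q$ has determinant $B^2$, the integrals of both majorants over $\RR^2$ are $O(1/(BT))$.

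To prove \eqref{L1}, it remains to integrate $|\phi|$ over $\Omega\setminus\Omega_0$. On this set the term $i=0$ in Lemma~\ref{key}(a) shows that $G\gg D$. Let $n(\tau)$ be the number of integers $0\le i<J$ with $|\tau|\ge2^i/W$. Lemma~\ref{key}(a) also gives $G\gg J\theta^2$ and $G\gg Dn(\tau)$. So by Lemma~\ref{Gbound} there is a constant $c_1>0$ such that
$$
|\phi(\theta,\tau)|\le\exp\big(-c_1D-c_1J\theta^2-c_1Dn(\tau)\big)\qquad\text{on }\Omega\setminus\Omega_0 .
$$
For $i<J$, the set of $\tau\in[-T,T]$ with $n(\tau)=i$ has measure at most $2^{i+1}/W$. For $i=J$ its measure is at most $2T\le2^{J+1}D^{3/2}/W$, by Lemma~\ref{key}(d). As $D$ is large, we get
$$
\iint_{\Omega\setminus\Omega_0}|\phi|\,d\theta\,d\tau
\ll\frac{e^{-c_1D}D^{3/2}}{\sqrt J\,W}\sum_{i\ge0}\big(2e^{-c_1D}\big)^i
\ll\frac{e^{-c_1D}D^{C+3/2}}{B}\ll\frac1{BT},
$$
using Lemma~\ref{key}(d) once more. This proves \eqref{L1}.

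By Selberg's construction (see \cite{Va}), there are continuous integrable functions $\psi^-\le\one_I\le\psi^+$ with $\int|\psi^\pm-\one_I|=1/T$, whose Fourier transforms $\widehat\psi^\pm(\tau)=\int\psi^\pm(z)e(-\tau z)\,dz$ vanish outside $[-T,T]$. For $\psi=\psi^\pm$, Fourier inversion gives
\begin{align*}
\E\big[\psi(S-s);\ \omega=k+j\big]&=\iint_\Omega\phi(\theta,\tau)\,e(-j\theta)\,\widehat\psi(\tau)\,d\theta\,d\tau,\\
\int_\RR\psi(z)g(j,z)\,dz&=\iint_{\RR^2}e^{-2\pi^2Q(\theta,\tau)}e(-j\theta)\,\widehat\psi(\tau)\,d\theta\,d\tau .
\end{align*}
Since $|\widehat\psi|\le|I|+1$, the bound \eqref{L1} shows that these two quantities differ by $O((1+|I|)/(BT))$. Since $0\le g\le1/(2\pi B)$, the second differs from $\int_Ig(j,z)\,dz$ by $O(1/(BT))$. The probability in the theorem lies between the expectations for $\psi^-$ and $\psi^+$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
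By Lemma~\ref{key}(b), both eigenvalues of the covariance matrix of $(\omega,S)$ are $\gg D$. Hence
$$
g(j,z)=\frac1{2\pi B}\Big\{1+O\Big(\frac{j^2+z^2}{D}\Big)\Big\}.
$$
For bounded $j$ and $v$ and all $w\ge0$, Theorem~\ref{LLT} now gives
$$
\PP\big(\omega=k+j,\ v-w\le S-s\le v\big)=\frac1{2\pi B}\Big\{w+O\Big(\frac{1+w^3}{\sqrt D}\Big)\Big\}.
$$
We substitute this into \eqref{rep} and use $D^{-1/2}\ll\cR$. The result is
$$
\pi_{k+j}\big(xy^je^{v/\alpha}\big)=\frac{Fe^{s+v}}{2\pi B}\,\{1+O(\cR)\}.
$$
Since $e^s=x^\alpha\rho^{-k}$ and $B=\alpha\sqrt\Delta$, the case $j=v=0$ is \eqref{formula}. Dividing by that case gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Here $\log x\sim k\log k$, so Theorem~\ref{main} applies under hypothesis (i) with $\delta=0$, and $\cR\to0$.

We first show that $\alpha\to\infty$. From $\sum_pf_p\log p\le\log x$ and $\sum_pf_p=k$ we get
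$$
\lambda\ge\sum_{p>p_k}f_p\log\frac p{p_k}+\sum_{p\le p_k}(1-f_p)\log\frac{p_k}p .
$$
If $y\ge p_k$, then $f_p\ge3^{-\alpha-1}$ for $2p_k<p\le3p_k$. If $y<p_k$, then $1-f_p\ge3^{-\alpha-1}$ for $p_k/3<p\le p_k/2$. In either case $\lambda\gg3^{-\alpha}k$. As $\lambda=o(k)$, it follows that $\alpha\to\infty$. In particular we are in Case~II of Lemma~\ref{key}, so \eqref{ky} holds, and $h=y/\alpha=o(y)$.

By \eqref{Rvalues},
$$
\sum_p\E\big[(1+R_p)^2;\ \nu_p\ge2\big]\ll\sum_p\sum_{\nu\ge2}p^{-\alpha(\nu-1)/2}=o(1).
$$
So the events $\nu_p\ge2$ contribute $O(1)$ to the means and standard deviations of $\sum_p(\omega_p-\nu_p^0)$ and $\sum_pR_p$. By \eqref{Zp}, the remaining probabilities are
$$
\PP(\nu_p=1-\nu_p^0)=\frac{1+O(2^{-\alpha})}{1+e^{|u_p|}} .
$$
From \eqref{energy} and the comparison with an integral used for \eqref{spread}, we obtain
$$
\alpha\lambda\ll1+\sum_pe^{-|u_p|/2}\ll1+h .
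$$
Since $\alpha\lambda=y\lambda/h$ tends to infinity, this gives $h\gg\sqrt{y\lambda}\ge y^{7/12+\varepsilon/3}$.

Put $L=h/\log y$. By Huxley's theorem, each fixed interval $I$ contains $(|I|+o(1))L$ of the points $u_p$. By the Brun--Titchmarsh inequality, $[i,i+1]$ contains $O(e^{|i|/2}L)$ of them, uniformly for integers $i$. Hence
$$
\sum_p\chi(u_p)=\Big(\int_\RR\chi(u)\,du+o(1)\Big)L
$$
for every fixed piecewise continuous function with $\chi(u)\ll e^{-2|u|/3}$. We apply this with the integrals
$$
\int_\RR\frac{|u|\,du}{1+e^{|u|}}=\int_\RR\log\big(1+e^{-|u|}\big)\,du=\frac{\pi^2}6,\qquad
\int_\RR\frac{e^u\,du}{(1+e^u)^2}=1,\qquad
\int_\RR\frac{u^2e^u\,du}{(1+e^u)^2}=\frac{\pi^2}3,
$$
and with the odd functions $\operatorname{sgn}(u)/(1+e^{|u|})$ and $ue^u/(1+e^u)^2$. We obtain
\begin{gather*}
\sum_p\E R_p\sim\frac{\pi^2}6L,\qquad \sum_p\log Z_p\sim\frac{\pi^2}6L,\qquad k-\pi(y)=o(L),\\
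\Var\omega\sim L,\qquad \Var S\sim\frac{\pi^2}3L,\qquad \Cov(\omega,S)=o(L).
\end{gather*}
In particular $k\sim\pi(y)$, so $y\sim k\log k$ and $L\sim k/\alpha$.

There are only $o(L)$ primes between $y$ and $p_k$, so all of them have $|u_p|\le1$. The identity in \eqref{energy} therefore gives $\alpha\lambda\sim\pi^2L/6$. It follows that
$$
\alpha\sim\pi\sqrt{\frac k{6\lambda}},\qquad L\sim\frac{\sqrt{6k\lambda}}\pi,\qquad
B\sim\frac{\pi L}{\sqrt3}\sim\sqrt{2k\lambda}.
$$
Finally $\log F=\sum_p\log Z_p-\sum_{p\le y}u_p$, so by \eqref{energy}
$$
\log(Fe^s)=\sum_p\log Z_p+\sum_p\E R_p\sim\frac{\pi^2}3L\sim\pi\sqrt{\frac{2k\lambda}3}.
$$
The last two assertions of the theorem now follow from \eqref{formula}.
\end{proof}

\section{Concluding remarks}

(i) The value $\gamma=21/40$ enters only through \eqref{BHP} and \eqref{exponents}. If \eqref{BHP} holds for some $0<\gamma<3/5$, the same proof gives Theorem~\ref{main}, without restricting $k$ to $\cK$, for every $0\le\delta<1-5\gamma/3$ and some $c>0$. So Huxley's exponent $7/12$ already suffices for all $x\ge2N_k$. The Riemann hypothesis would give all $\delta<1/6$, and the conjecture that \eqref{BHP} holds for every $\gamma>0$ would give all $\delta<1$. For $k\notin\cK$ we have not proved the formula when $\delta\ge1/8$.

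(ii) Theorem~\ref{explicit} has a close parallel in the theory of partitions. By the Hardy--Ramanujan formula, the total number of partitions of the integers up to $m$ is asymptotic to
$$
\frac{\exp(\pi\sqrt{2m/3})}{2\pi\sqrt{2m}} .
$$
Both the exponent and the denominator appear in Theorem~\ref{explicit}, with $m=k\lambda$. The reason is that a set of $k$ primes is obtained from the first $k$ primes by shifting the indices by the parts of a partition, and that near $p_k$ the numbers $\log p$ have mean spacing about $1/k$.

(iii) Erd\H os and Nicolas \cite{EN} conjectured that $\log\mathcal N(X)\sim\pi\sqrt{\frac23\log X}$. Example~1 gives an asymptotic formula for the number of $\omega$-largely composite integers between consecutive primorials, but it does not prove this conjecture. An elementary evaluation of the saddle point at $x=N_{k+1}$, for every $k$, would call for the distribution of primes in intervals of length about $\sqrt y\log y$. Formula \eqref{formula} does not need this information, because any irregularity of those primes is carried by the product $F(\rho,\alpha)$.

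\end{document}
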